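# The minimal dispersion of the torus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the smallest possible volume of the largest empty box amidst $n$ points on the $d$-dimensional torus has order $(d\log d)/n$ for all large $n$, with absolute constants. The best previous bounds on the factor in front of $1/n$ were linear in $d$ from below and exponential from above. We also determine the number of points needed to meet all boxes of volume greater than $\varepsilon$, for all $d$ and $\varepsilon\le 1/2$, up to the square of a double logarithm. For fixed $\varepsilon$ this number is linear in $d$.

## 1. Introduction

Aistleitner, Hinrichs and Rudolf [1] asked how the largest empty axis-parallel box amidst $n$ optimally placed points depends on the dimension. In $[0,1]^d$ its volume is $(c_d+o(1))/n$, and they proved $c_d\ge\frac14\log_2d$. The best current bounds are
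$$2d/e\le c_d\le(2+o(1))\,d\log d,$$
due to Bukh and Chao [5] and Wengiel [13], respectively. Bukh and Chao suspect that $d\log d$ is the true order.

We settle the periodic form of this question, introduced by Ullrich [12]. A *box* in $\mathbb T^d=(\mathbb R/\mathbb Z)^d$ is a product of $d$ arcs. Let $N(\varepsilon,d)$ be the least size of a subset of $\mathbb T^d$ that meets every open box of volume greater than $\varepsilon$. The best known bounds were:

- $N(\varepsilon,d)\ge d/\varepsilon$, by Ullrich [12].
- $N(\varepsilon,d)=O\big(\frac d\varepsilon(\log d+\log\log\frac e\varepsilon)\big)$, by Arman and Litvak [2], improving on Litvak and Livshyts [9].
- $N(\varepsilon,d)=O\big((e/2)^dd^3\log d/\varepsilon\big)$, by Bukh and Chao [5]. This was the best bound of order $1/\varepsilon$.

**Theorem 1.** There are absolute constants $c_0,C>0$ such that, for all $d\ge2$ and $0<\varepsilon\le\frac12$,
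$$c_0\,\frac d\varepsilon\,\min\Big\{\log d,\ \frac{\log(1/\varepsilon)}{(\log\log(8/\varepsilon))^2}\Big\}\ \le\ N(\varepsilon,d)\ \le\ C\,\frac d\varepsilon\,\min\Big\{\log d,\ \log\frac1\varepsilon\Big\}.$$

In particular:

1. If $\varepsilon\le d^{-(\log\log 8d)^2}$, then $N(\varepsilon,d)\asymp(d\log d)/\varepsilon$. Thus **the minimal dispersion of $n$ points on $\mathbb T^d$ has order $(d\log d)/n$ for all large $n$.**
2. For fixed $\varepsilon$, $N(\varepsilon,d)$ has order $d$. The previous upper bound had order $d\log d$.
3. The two bounds always differ by a factor $O\big((\log\log(8\min\{d,1/\varepsilon\}))^2\big)$.

To my knowledge, this is the first lower bound on minimal dispersion, periodic or not, that is superlinear in $d$. Its proof uses arcs that wrap around. It therefore does not determine $c_d$ for the cube, which remains open, as does the small gap in item 3.

The bound in Section 2.1 combines a number-field construction of the kind used for the cube in [13] with a folding of the torus. Both upper bounds end by hitting a finite family of test sets at random, as in [11]. The lower bound is the main part of the paper. It draws on ideas from Rödl's nibble [10], size-bias couplings in Poisson approximation [3], and the stability of regularized optimization [4].

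Logarithms are natural, and $|\cdot|$ denotes volume or cardinality. Projection shows that $N(\varepsilon,d)$ is nondecreasing in $d$.

## 2. Upper bounds

In this section we may assume that $d$ is a power of two.

### 2.1. The bound $O(d\log d/\varepsilon)$

Embed the ring of integers $\mathcal O$ of the totally real field $\mathbb Q(\cos(\pi/2d))$ as a lattice in $\mathbb R^d$, of covolume $\Delta\ge1$. Multiplication is coordinatewise, and $\prod_i|\alpha_i|\ge1$ for $0\ne\alpha\in\mathcal O$.

The elements $1$ and $2\cos(j\pi/2d)$, $1\le j<d$, are linearly independent and lie in $[-2,2]^d$. Hence $\mathcal O+[-d,d]^d=\mathbb R^d$ and $\Delta\le(2d)^d$. Since $\alpha\mathcal O\subset\mathcal O$, the lattice $\mathcal O$ has a fundamental domain inside $\alpha[-d,d]^d$ for every nonzero $\alpha\in\mathcal O$. So a box in $\mathbb R^d$ with sides $s_i$ contains at least
$$\Delta^{-1}\prod_i(s_i-2d|\alpha_i|)_+\tag{1}$$
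lattice points.

Put $Q=24d^2$, $V=Q^d\Delta$ and $q=4dQ$, so that $V<q^d$. Rescale the torus to $(\mathbb R/2T\mathbb Z)^d$, where $(2T)^d=V/\varepsilon$. It suffices to meet all open boxes of volume $V$.

A *signed point* is a pair $(x,\sigma)\in(\mathcal O\cap[0,T]^d)\times\{\pm1\}^d$. It represents the point $\sigma x$ of the torus, and its *label* is $(x\bmod q\mathcal O,\sigma)$.

Let $B$ have volume $V$ and sides of lengths $l_i$. Minkowski's theorem gives $0\ne\alpha\in\mathcal O$ with $|\alpha_i|\le l_i/Q$. Cutting the $i$th side at $0$ and $T$ gives at most three pieces, each of which is an interval in $[0,T]$ times a sign. These intervals lie in a common interval $I_i$ of length at most $l_i$.

Choose $\beta\in\mathcal O$ with $\operatorname{dist}(\beta_i,I_i)\le d|\alpha_i|$ for all $i$. Shrink each interval to its largest open subinterval with endpoints in $\beta_i+\alpha_i\mathbb Z$. Let $S_B$ consist of the signed points such that every $x_i$ lies in a shrunken interval of sign $\sigma_i$. They all represent points of $B$, and (1) gives
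$$|S_B|\ge\Delta^{-1}\prod_i\big(l_i-3(2d+2)|\alpha_i|\big)\ge Q^d/2.$$
Their labels are distinct, because $\prod_i|I_i|<q^d$.

We next count the possible label sets of $S_B$. The ideal $(\alpha)$ has norm at most $\Delta$. There are at most $\Delta^2\zeta(2)^d$ such ideals, since the Dedekind zeta function at $2$ is at most $\zeta(2)^d$. Fix a generator of every principal ideal, and write $\alpha=u\gamma$, where $\gamma$ is the fixed generator and $u$ is a unit.

Substitute $x=\beta+uz$ with $z\in\mathcal O$. The conditions defining $S_B$ now place $z_i/\gamma_i$ in intervals whose endpoints are integers of absolute value at most $M_i=\lfloor2l_i/|\alpha_i|\rfloor$. So the label set is determined by $\gamma$, the residues of $\beta$ and $u$ modulo $q\mathcal O$, and at most three signed pairs of such endpoints for each $i$.

We have $\prod M_i\le2^dV=d^{O(d)}$, and at most $Z^2\zeta(2)^d$ vectors of positive integers have product at most $Z$. Hence the number of label sets is $\mathcal N=d^{O(d)}$.

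Select each label independently with probability $\theta=\min\{1,2Q^{-d}\log(4\mathcal N)\}$, and take all signed points with a selected label. With probability at least $3/4$ they meet every $S_B$. Since $2T\ge Q$, their expected number is at most
$$\theta\,2^d(T+2d)^d/\Delta\le2\theta Q^d/\varepsilon\le4\log(4\mathcal N)/\varepsilon.$$
Markov's inequality finishes the proof. ∎

### 2.2. The bound $O(d\log(1/\varepsilon)/\varepsilon)$

A *shuffle of order $m$* is a map $[0,1)\to\mathbb T^d$ each of whose coordinates permutes the intervals $[a/m,(a+1)/m)$ by translations. It is *$\eta$-good* if the preimage of every open box $B$ has measure at least $|B|-\eta$.

**Lemma 2.** Let $d\ge1$ and $1/\eta\ge2$ be powers of two. Put $A=2^{12}$, $m=A\eta^{-3}d$ and $G=\min\{d,A\eta^{-19}\}$.

(a) There are a map $\phi:[0,1)^G\to\mathbb T^d$ and a family $\mathcal F$ of at most $(A^2\eta^{-22})^{6d}$ sets with the following property. For every open box $B$ with $|B|\ge\eta$, the set $\phi^{-1}(B)$ contains a member of $\mathcal F$ of measure at least $|B|-3\eta/4$.

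(b) There is an $\eta$-good shuffle of order $m$ into $\mathbb T^d$.

*Proof.* We use induction on $d$, for all $\eta$ simultaneously.

(a) Split the coordinates into $G$ equal groups. If $G<d$, the induction hypothesis gives an $\eta^6$-good shuffle into $\mathbb T^{d/G}$ of order $m_0=A\eta^{-18}d/G=\eta d$. If $G=d$, use the identity, with $m_0=1$. Let $\phi$ be the product of $G$ copies of this shuffle.

Write $B=\prod_\tau B_\tau$ and $\phi^{-1}(B)=\prod_\tau E_\tau$ according to the groups. Let $w_\tau$ be the total length of the complements of the sides of $B_\tau$. Then $\sum w_\tau\le\log(1/\eta)\le1/\eta$.

Each coordinate of a shuffle preserves measure, so $|E_\tau|\ge1-w_\tau\ge|B_\tau|-w_\tau^2$. Also $|E_\tau|\ge|B_\tau|-\eta^6$. Therefore $|E_\tau|\ge|B_\tau|-\eta^3w_\tau$, and $\prod|E_\tau|\ge|B|-\eta^2$.

Together, the complements of the $E_\tau$ are a union of at most $m_0\sum w_\tau+2d\le3d$ intervals. Shrink each $E_\tau$ to $E'_\tau$ by discarding every interval $[a/m,(a+1)/m)$ that meets its complement. The total loss is at most $6d/m\le\eta/4$.

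Let $\mathcal F$ consist of the resulting products $\prod E_\tau'$. Each is determined by at most $6d$ boundary positions among $Gm+1$. So $|\mathcal F|\le(Gm/d)^{6d}$, which proves (a).

(b) Let $S_1,\dots,S_G$ be independent uniformly random one-dimensional shuffles of order $m$. Since $m_0\mid m$, the map $y\mapsto\phi(S_1y,\dots,S_Gy)$ is a shuffle of order $m$.

Fix $E'\in\mathcal F$. For each of the $m$ intervals, consider the indicator that every $S_\tau$ sends it into $E_\tau'$. These indicators have mean $|E'|$. They are negatively associated, being increasing functions of disjoint sets of variables from independent permutation distributions [7]. So Hoeffding's inequality applies [6]. Their average is below $|E'|-\eta/4$ with probability at most
$$e^{-m\eta^2/8}=e^{-512d/\eta}<1/|\mathcal F|.$$
A union bound proves (b). ∎

Now take $\varepsilon/2<\eta\le\varepsilon$. With positive probability, $O(\eta^{-1}d\log(1/\eta))$ independent uniform points of $[0,1)^G$ meet all members of $\mathcal F$ of measure at least $\eta/4$. Their images under $\phi$ meet all boxes of volume greater than $\varepsilon$. This completes the upper bound in Theorem 1.

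## 3. The lower bound

**Proposition 3.** There is an absolute constant $C_0\ge1$ such that the following holds for all sufficiently large integers $K$. Put $L=2K\log^2K$, and let $d\ge4^{C_0K}$ be a power of two. Then every $P\subset\mathbb T^d$ with $|P|\le Kde^L$ misses a box of volume greater than $e^{-L}/250$.

*Deduction of Theorem 1.* Let $M$ be the minimum in the lower bound. If $M$ is below an absolute constant, Ullrich's bound $N\ge d/\varepsilon$ suffices. Otherwise we can choose a large integer $K\asymp M$ with $d\ge2\cdot4^{C_0K}$ and $\varepsilon\le e^{-L}/500$.

Choose a power of two $d'\in[d/2,d)$, and cut the last coordinate into $u=\lfloor e^{-L}/(250\varepsilon)\rfloor$ equal arcs. If $|P|\le uKd'e^L$, one of the resulting slabs contains at most $Kd'e^L$ points. Apply Proposition 3 to their first $d'$ coordinates. This gives an empty box of volume greater than $\varepsilon$. Hence $N(\varepsilon,d)\ge uKd'e^L\ge Kd/(1000\varepsilon)$. ∎

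**Plan.** We pass to a random box containing at most about $Kd$ points. We then remove these points by deleting one arc of length $1/d$ from each of many coordinates, which costs only a constant factor in volume. To do so we must keep finding arcs that contain far more of the remaining points than average. Lemma 6 finds such arcs for any large set of points that depends *stably* on the random box. We choose the arcs by strongly convex optimization, which keeps the remaining set stable.

**Conventions.** The constant $C_0$ is fixed in Section 3.4, and $K$ is large in terms of it. The notation $o(1)$ refers to $K\to\infty$, uniformly in $d$. We write $A\lessapprox B$ if $A\le K^{O(1)}B$ with an absolute exponent. Put $\beta=(\log K)^{-2}$.

### 3.1. An extremal box

The *cells* of coordinate $i$ are the sets $C_{i,a}=\{x:x_i\in[a/d,(a+1)/d)\}$. A *grid box* is a nonempty box whose sides are unions of intervals $[a/d,(a+1)/d)$. Let $r(B)$ be the number of sides of $B$ that are not the full circle. Choose a grid box $B_0$ minimizing
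$$\frac{|P\cap B|}{de^L|B|}+\beta\log\frac1{|B|}+\frac{10K}d\,r(B).$$
The value at $\mathbb T^d$ is at most $K$. Hence $|B_0|\ge e^{-L/2}$, and the set $F$ of unrestricted coordinates of $B_0$ has size at least $0.9d$. From now on we use only coordinates in $F$. Put
$$V=P\cap B_0,\qquad p=e^{-t}=e^{-L}/|B_0|,\qquad \nu(A)=p\,|A\cap V|.$$
Then $L/2\le t\le L$ and $\nu(V)\le Kd$. By minimality, every grid box $B$ that restricts only coordinates of $F$ satisfies
$$\nu(B)\ge|B|\big(\nu(V)-\beta d\log(1/|B|)-10Kr(B)\big).\tag2$$
Applying this to the complement of a cell gives
$$\nu(C_{i,a})\le12K.\tag3$$

A *level* is an integer $\ell$ with $(\log K)^{3/2}\le\ell\le2C_0K$. For every level, $2^\ell$ exceeds any fixed power of $K$, while $2^\ell\le d$ and $p\le2^{-\ell}$.

**Lemma 4.** For every level $\ell$ there are sets $G_i\subset V$, $i\in F$, with $\nu(V\setminus G_i)\le2\beta\ell d$, such that the *trimmed cells* $c=C_{i,a}\cap G_i$, indexed by $(i,a)$, satisfy
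$$\sum_{c,c'}\nu(c\cap c')^2\le46K^2d^3\,2^{-\ell}.\tag4$$

*Proof.* Put $m=2^\ell$, and cut coordinate $i$ into $m$ equal grid slabs $S$. Let $e(S)=\nu(S)-(\nu(V)-\beta\ell d)/m$, so that $\sum_Se(S)=\beta\ell d$.

Deleting from $S$ one cell in each of $r$ other coordinates leaves a box of volume $(1-1/d)^r/m\ge e^{-\ell}$. By (2), the deleted mass is at most $e(S)+11Kr/m$.

Delete cells from $S$ greedily. At each step, among the coordinates other than $i$ not yet used, take a cell with the largest remaining mass. Stop when no such cell has mass at least $22K/m$. After $r$ steps the deleted mass is at least $22Kr/m$, so it is at most $2e(S)$. Let $S^*\subset V$ be the remainder, and put $G_i=\bigcup_SS^*$.

In an unused coordinate, every cell meets $S^*$ in mass at most $22K/m$. In a used coordinate, every cell meets $S^*$ in at most the mass deleted at that step. With (3), this gives
$$\sum_{i'\ne i}\max_a\nu(S^*\cap C_{i',a})\le22Kd/m+\nu(S)\le34Kd/m.$$
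Thus every trimmed cell satisfies $\sum_{c'}\nu(c\cap c')^2\le\nu(c)(12K+34Kd/m)$. Sum over $c$, using $\sum_c\nu(c)\le Kd^2$ and $m\le d$. ∎

**Classes of points.** Put $\ell_j=2^j\lceil(\log K)^{3/2}\rceil$ for $0\le j\le J$, where $J\asymp\log K$ is the first index with $\ell_J\ge C_0K$. Let $U_j$ be the set of points that, at level $\ell_j$, lie in $G_i$ for at least three quarters of $i\in F$. Then $\nu(V\setminus U_j)\le8\beta\ell_jd$.

Define $V_j=U_j\setminus\bigcup_{j'>j}U_{j'}$. Put $K_J=4K$, and $K_j=64\beta\ell_j$ for $j<J$. Then
$$\nu(V_j)\le K_jd/4,\qquad \nu\Big(V\setminus\bigcup_jV_j\Big)\le8\beta\ell_0d=o(d).\tag5$$
Let $\gamma_J=1/8$. For $j<J$, let $\gamma_j$ be the largest power of two not exceeding $1/(8J)$. Then
$$\sum_j\gamma_j\le\frac14,\qquad \frac{K_j}{\gamma_j}\log\frac2{\gamma_j}\le\frac{100\,\ell_j}{C_0}.\tag6$$

**Groups of coordinates.** Fix disjoint subsets of $F$: a set $F_0$ of size $d/4$, and sets $I_{j,s}$ of size $2^{-s-1}\gamma_jd\ge d/K$, for $0\le j\le J$ and $0\le s\le\log K$. We require that, at level $\ell_j$,
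$$\text{each }x\in V_j\text{ lies in }G_i\text{ for at least half of the }i\in I_{j,s}.\tag7$$
A random choice works. By Hoeffding's inequality for sampling without replacement, each condition fails with probability at most $e^{-d/(8K)}$, and there are at most $K^2de^L$ conditions.

### 3.2. Random thinning

Let $b\in[K^4,2K^4)$ be a power of two. In each coordinate, group the cells into $H=d/b$ *blocks* of $b$ consecutive cells. For $x,y\in V$, let $\rho(x,y)$ be the fraction of coordinates in $F$ in which $x$ and $y$ share a block. The matrix $\rho$ is positive semidefinite, being an average of matrices of equivalence relations. Put $\mathcal E(Z)=\sum_{x,y\in Z}\rho(x,y)$.

Select each block of each coordinate in $F_0$ independently with probability $\pi$, where $(1-\pi)^{d/4}=p$. Thus $\pi\le4t/d$. Let $\omega$ be the set of selected blocks, and let $X$ be the set of points of $V$ in no selected block. Each point lies in $X$ with probability $p$. A further independent family $\xi$ of uniform random variables supplies all random choices in Sections 3.2–3.4, other than the sets $\Pi$ below.

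For $\Pi\subset V$, let $\omega^\Pi$ be $\omega$ with all blocks meeting $\Pi$ deselected. For a function $g(\omega,\xi)$ write $g^\Pi=g(\omega^\Pi,\xi)$. The superscripts $y$, $yz$ and $yz\Pi$ stand for $\{y\}$, $\{y,z\}$ and $\{y,z\}\cup\Pi$.

For fixed $\Pi$, the law of $\omega^\Pi$ is that of $\omega$ conditioned on $\Pi\subset X$. Also $\Pr(y,z\in X)\ge p^2$. So for $g\ge0$,
$$\mathbb E[1_{y\in X}\,g]=p\,\mathbb Eg^y,\qquad \mathbb E[1_{y,z\in X}\,g]\ge p^2\,\mathbb Eg^{yz}.\tag8$$

We first set aside the points of $X$ that lie in dense clusters. Put $\Lambda=K^2b$. Among vectors in $[0,1]^V$ supported on $X$, let $v$ maximize
$$\Psi(v)=\sum_x(3v_x-v_x^2)-\Lambda^{-1}v^{\mathsf T}\rho v.$$
The first-order conditions give
$$v_x>0\ \Rightarrow\ (\rho v)_x\le\tfrac32\Lambda,\qquad\quad x\in X,\ v_x<1\ \Rightarrow\ (\rho v)_x\ge\tfrac12\Lambda.\tag9$$
Hence $\|v\|_1^2/H\le v^{\mathsf T}\rho v\le\frac32\Lambda\|v\|_1$, and so $\|v\|_1\le\frac32K^2d$.

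Let $Y=\{x:v_x\ge\tau\}$, with $\tau$ uniform in $[\frac12,1]$. Since $1_Y\le2v$, we always have
$$|Y|\le3K^2d,\qquad \sum_{y\in Y}\rho(x,y)\le3\Lambda\quad(x\in Y).\tag{10}$$
In particular, $\mathcal E(Z)\lessapprox|Z|$ for all $Z\subset Y$.

**Definition.** Fix a level $\ell$. A random set $\Pi\subset V$ is *admissible* if it is independent of $(\omega,\xi)$ and $\mathbb E\,\mathcal E(\Pi)\le2^{-\ell/4}d$. Singletons are admissible. A set $W=W(\omega,\xi)\subset Y$ is *$\delta$-stable* if $\mathbb E|W\triangle W^\Pi|\le\delta d$ for every admissible $\Pi$.

**Lemma 5.** (a) At every level $\ell$, the set $Y$ is $2^{-\ell/20}$-stable.

(b) For every $j$, $\Pr(|Y\cap V_j|>K_jd)\le2^{1-K}$.

*Proof.* (a) Write $v'=v^\Pi$, and note that $X\subset X^\Pi$. Strong concavity and the optimality of $v'$ and $v$ give
$$\|v-v'\|_2^2\le\Psi(v')-\Psi(v)\le\Psi(v')-\Psi(v'1_X)\le3\sum_{x\notin X}v'_x.$$
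Given $\Pi$ and $\omega^\Pi$, the blocks of $F_0$ that meet $\Pi$ belong to $\omega$ independently with probability $\pi$. So a point $x\in X^\Pi$ lies outside $X$ with conditional probability at most $4t(\rho1_\Pi)_x$. By Cauchy–Schwarz for $\rho$,
$$\mathbb E\|v-v'\|_2^2\le12t\,\mathbb E\sqrt{(v'^{\mathsf T}\rho v')\,\mathcal E(\Pi)}\lessapprox2^{-\ell/8}d.$$
Over the choice of $\tau$, a point $x$ lies in $Y\triangle Y^\Pi$ with probability at most $2|v_x-v_x'|$. This can happen only for the at most $6K^2d$ points with $\max(v_x,v'_x)\ge\frac12$. Hence $\mathbb E|Y\triangle Y^\Pi|\lessapprox2^{-\ell/16}d$, which suffices.

(b) Call an ordered $K$-tuple *scattered* if $\rho\le K^{-5}$ on all its pairs. Such a tuple meets at least $Kd/4-K^{-3}d$ blocks of $F_0$. It therefore lies in $X$ with probability at most $p^Ke^{4t/K^3}\le2p^K$. By (5), the expected number of scattered tuples in $X\cap V_j$ is at most $2(K_jd/4)^K$.

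By (10), each point of $Y$ has $\rho>K^{-5}$ with at most $3\Lambda K^5$ points of $Y$. So if $|Y\cap V_j|>K_jd$, a greedy choice gives at least $(K_jd/2)^K$ scattered tuples. Apply Markov's inequality. ∎

### 3.3. Stable sets have crowded cells

Fix a level $\ell$ and its trimmed cells, a set $I\subset F$ with $|I|\ge d/K$, and a number $R\ge1$. A *weighting* assigns numbers $w_c\in[0,R/d]$ to the trimmed cells of the coordinates in $I$, with total at most $1$ in each coordinate. For $i\in I$ put
$$\operatorname{top}_i(W)=\max_w\sum_{c\text{ in coordinate }i}w_c\,|W\cap c|.$$
This is essentially the average number of points in the $d/R$ fullest cells of coordinate $i$.

**Lemma 6.** Let $W$ be $\delta$-stable, where $2^{-\ell/2}\le\delta\le R^{-2}$. Let $k\le K^2$ be an integer, and let $1/K\le\kappa\le k/2$. Call $i\in I$ *deficient* if
$$|W\cap G_i|\ge4\kappa d\qquad\text{and}\qquad\operatorname{top}_i(W)\le k/2.$$
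Then the expected fraction of deficient coordinates is $\lessapprox(k/\kappa)^k/R$.

*Proof.* **Step 1: inserting a point rarely expels another point of the same cell.** Let $f(y,z)$ be $d^{-2}$ times the number of trimmed cells containing both $y$ and $z$. Then $f$ is symmetric and $f\le\rho/d$. By (3) and (4),
$$\int f(y,z)\,d\nu(y)\le\frac{12K}d,\qquad\iint f^2\,d\nu\,d\nu\lessapprox\frac{2^{-\ell}}d.$$
Let $\mathbf M$ be the measure $f\,d\nu\,d\nu$, and consider the event
$$E_{yz}=\{z\in W^z\setminus W^{yz},\ \ y\in W^y\cup W^{yz}\}.$$
We claim that
$$\int\Pr(E_{yz})\,d\mathbf M\lessapprox\sqrt\delta.\tag{11}$$

We prove this by hiding $y$ among many inserted points. Let $\Pi$ be an independent Poisson process on $V$ of intensity $\sigma\nu$, where $\sigma=2^{-\ell/2}$. Its support is admissible, because $\mathbb E\,\mathcal E(\Pi)\le\sigma Kd(1+12Kb)$ by (3). Define
$$A_{yz}=\{z\in W^z\setminus W^{yz\Pi}\},\qquad B_{yz}=\{z\in W^{yz\Pi}\setminus W^{yz},\ \ y\in W^{yz}\cup W^{yz\Pi}\}.$$
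Then $E_{yz}\subset A_{yz}\cup A_{zy}\cup B_{yz}$.

The Mecke formula [8] states that $\mathbb E\sum_{y\in\Pi}g(y,\Pi)=\sigma\int\mathbb Eg(y,\Pi+y)\,d\nu(y)$, where the sum counts multiplicities. For fixed $z$ it gives
$$\int\Pr(A_{yz})f(y,z)\,d\nu(y)=\mathbb E\big[1_{z\in W^z\setminus W^{z\Pi}}\,D_z\big],\qquad D_z=\sigma^{-1}\sum_{y\in\Pi}f(y,z).$$
Here $\mathbb ED_z\le12K/d$ and $\operatorname{Var}D_z=\sigma^{-1}\int f(y,z)^2\,d\nu(y)$. Bound $D_z$ by $\mathbb ED_z+|D_z-\mathbb ED_z|$ and integrate over $z$. By (8) and Cauchy–Schwarz,
$$\int\Pr(A_{yz})\,d\mathbf M\le\frac{12K}d\,\mathbb E|W\setminus W^\Pi|+\Big(\frac{\nu(V)}\sigma\iint f^2\,d\nu\,d\nu\Big)^{1/2}\lessapprox\delta+2^{-\ell/4}.$$
By symmetry, the same bound holds for $A_{zy}$.

For the third event, use the second part of (8), Cauchy–Schwarz for $\rho$, and (10):
$$\int\Pr(B_{yz})\,d\mathbf M\le\frac1d\,\mathbb E\sum_{y\in W\cup W^\Pi}\ \sum_{z\in W^\Pi\setminus W}\rho(y,z)\lessapprox\frac1d\,\mathbb E\sqrt{d\,|W^\Pi\setminus W|}\le\sqrt\delta.$$
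This proves (11).

**Step 2: a Poisson-type inequality.** Let $\chi(u)=\min\{1,u_+\}$. For a trimmed cell $c$ in a coordinate $i\in I$, define
$$n_c=|W\cap c|,\qquad\mu_c=\nu\{z\in c:z\in W^z\},\qquad\psi_c=\chi(\mu_c/\kappa-1),$$
$$\lambda_c=\chi\Big(\frac{|W\cap G_i|}{\kappa d}-3\Big)\ \chi\Big(2-\frac{2\operatorname{top}_i(W)}k\Big).$$
The number $\lambda_c$ depends on $c$ only through $i$, and equals $1$ if $i$ is deficient. Adding or removing a point changes $\operatorname{top}_i$ by at most $R/d$. Thus $\mathbb E|\lambda_c-\lambda_c^y|\lessapprox R\delta\le\sqrt\delta$ for every $y$.

Write $\langle\cdot\rangle$ for expectation combined with the average over these $d|I|$ cells, and drop the subscript $c$. By (8) and the definition of $\mu$, every $g\ge0$ satisfies
$$\mathbb E[ng]=\int_c\mathbb E[1_{y\in W^y}\,g^y]\,d\nu(y),\qquad\mathbb E[\mu g]=\int_c\mathbb E[1_{y\in W^y}\,g]\,d\nu(y).\tag{12}$$
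If $y\in c\cap W^y$ and $h\ge0$ is an integer, then $\lambda\psi1_{n\ge h}-(\lambda\psi1_{n\ge h+1})^y$ is at most
$$|\lambda-\lambda^y|+1_{y\in X}+\kappa^{-1}\nu\{z\in c:z\in W^z\setminus W^{yz}\}+|c\cap(W\setminus W^y)|.$$
Indeed, the third term bounds $\psi-\psi^y$, and $n^y\ge n+1$ when the second and fourth terms vanish.

Multiply by $1_{y\in W^y}$, integrate over $y\in c$, and average. By (3), the first two terms contribute $\lessapprox\sqrt\delta+p$. The third contributes $\lessapprox\sqrt\delta$ by (11). So does the fourth, because (8) gives
$$\mathbb E\big[1_{y\in W^y}\,|c\cap(W\setminus W^y)|\big]=\int_c\Pr\big(y\in W^{yz},\ z\in W^z\setminus W^{yz}\big)\,d\nu(z).$$
Consequently, (12) shows that for some $\eta\lessapprox1/R$ and all $h\ge0$,
$$\langle\lambda\psi\mu1_{n\ge h}\rangle\le\langle\lambda\psi n1_{n\ge h+1}\rangle+\eta,\qquad\langle\lambda n\rangle\le\langle\lambda\mu\rangle+\eta.\tag{13}$$

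**Step 3: iteration.** Put $a_h=\langle\lambda\psi n1_{n\ge h}\rangle$. In a coordinate with $\lambda>0$ we have $\operatorname{top}_i(W)<k$, so fewer than $d/R$ cells have $n\ge k$. Giving each of them weight $R/d$ shows that together they contain fewer than $kd/R$ points of $W$. Thus $a_k\le k/R$.

Since $\mu\ge\kappa$ whenever $\psi>0$, (13) gives, for $1\le h<k$,
$$a_h\le k\langle\lambda\psi1_{n\ge h}\rangle+a_k\le\frac k\kappa(a_{h+1}+\eta)+a_k.$$
Hence $a_1\lessapprox(k/\kappa)^k/R$.

Finally, the average of $n$ over a coordinate with $\lambda>0$ is at least $3\kappa$, and $\mu\le2\kappa+\psi\mu$ always. Using (13) with $h=0$,
$$3\kappa\langle\lambda\rangle\le\langle\lambda n\rangle\le\langle\lambda\mu\rangle+\eta\le2\kappa\langle\lambda\rangle+a_1+2\eta.$$
So $\langle\lambda\rangle\lessapprox(k/\kappa)^k/R$, as required. ∎

### 3.4. Covering one class

**Lemma 7.** For each $j$, with probability $1-O(\log K/K)$ we can choose at most one cell in each coordinate of $\bigcup_sI_{j,s}$ so as to cover all but $\gamma_jd$ points of $Y\cap V_j$.

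*Proof.* Work at level $\ell=\ell_j$, and write $\gamma=\gamma_j$. Put
$$Z_0=Y\cap V_j,\qquad\kappa_s=81^{-s}K_j,\qquad\delta_s=2^{-\ell3^{-s}/20}.$$
We run rounds $s=0,1,\dots$ for as long as $\kappa_s>\gamma$. Take $C_0\ge100$. Then (6) gives $81^s\le\ell$ in every round. Thus $s\le\log K$ and $\ell3^{-s}\ge\ell^{3/4}\ge(\log K)^{9/8}$. In particular, $\delta_s$ is smaller than any fixed negative power of $K$.

**The round.** Let $I=I_{j,s}$ and $R=\delta_s^{-1/100}$. For a weighting $w$, write $w(x)=\sum_{c\ni x}w_c$. Choose the weighting that minimizes
$$\sum_{x\in Z_s}e^{-w(x)}+\frac d{R^2}\|w\|_2^2.\tag{14}$$
*Propose* a trimmed cell $c$ if $\xi_c\le w_c/2$, where the $\xi_c$ are fresh independent uniform variables in $[0,1]$. *Use* it if it is the only proposed cell in its coordinate. Different coordinates are independent, and $c$ is used with probability between $w_c/4$ and $w_c$.

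Let $Z_{s+1}$ consist of the points of $Z_s$ in no used cell. Also put
$$W=\{x\in Z_s:w(x)\le\tau'\},$$
where $\tau'$ is a fresh uniform variable in $[24,25]$. These definitions apply to every $(\omega,\xi)$.

**Stability.** By Lemma 5, $Z_0$ is $\delta_0$-stable. Suppose $Z_s$ is $\delta_s$-stable. We show that $W$ and $Z_{s+1}$ are $\delta_{s+1}$-stable.

For admissible $\Pi$, put $D=|Z_s\triangle Z_s^\Pi|$ and $u=w-w^\Pi$. Adding the strong convexity inequalities at the two minimizers gives $2dR^{-2}\|u\|_2^2\le D$. There are at most $d^2$ cells, and $\sum_c|Z_s\cap c|^2\le d\,\mathcal E(Z_s)\lessapprox d^2$. Hence
$$\|u\|_1+\sum_c|Z_s\cap c|\,|u_c|\lessapprox R\sqrt{dD}.$$

Let $x\in Z_s\cap Z_s^\Pi$. Over the fresh randomness, $x\in W\triangle W^\Pi$ with probability at most $\sum_{c\ni x}|u_c|$.

A cell is used in just one of the two runs only if its own proposal differs, or it is proposed in both runs and another proposal in its coordinate differs. So $x\in Z_{s+1}\triangle Z_{s+1}^\Pi$ with probability at most $\sum_{c\ni x}|u_c|+(R/d)\|u\|_1$.

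Both symmetric differences therefore have conditional mean size $\lessapprox D+R^2\sqrt{dD}$. By Jensen's inequality, their mean size is $\lessapprox R^2\sqrt{\delta_s}\,d$. It is thus at most $\delta_s^{1/3}d=\delta_{s+1}d$.

**Progress.** Put $\kappa=\kappa_s/3200$ and $k=\lceil32e^{25}\kappa_sd/|I|\rceil$. Then $k=O(2^s\kappa_s/\gamma)$. By (6),
$$k\log(k/\kappa)=O\big((2/81)^s(s+1)\,\ell/C_0\big)=O(3^{-s}\ell/C_0).$$
Fix $C_0$ so large that $(k/\kappa)^k\le\delta_s^{-1/200}$. Lemma 6 applies to $W$ with $\delta=\delta_{s+1}$. It shows that the expected fraction of deficient coordinates is $\lessapprox\delta_s^{1/200}$. Thus, with probability at least $1-1/K$, fewer than $|I|/5$ coordinates are deficient.

Suppose this holds and $|Z_s|\le\kappa_sd$. The first-order condition for (14) gives, for every weighting $\tilde w$,
$$\sum_{x\in Z_s}e^{-w(x)}\tilde w(x)\le\sum_{x\in Z_s}e^{-w(x)}w(x)+\frac{2d}{R^2}\sum_cw_c\tilde w_c\le|Z_s|+\frac{2d}R\le2\kappa_sd.$$
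Hence $\sum_{i\in I}\operatorname{top}_i(W)\le2e^{25}\kappa_sd$. So at most $|I|/8$ coordinates have $\operatorname{top}_i(W)>k/2$.

By (7), at least $|I|/3$ coordinates have $|W\cap G_i|\ge|W|/4$. If $|W|>\kappa_sd/200$, then at least $(\frac13-\frac18)|I|>|I|/5$ coordinates would be deficient. So $|W|\le\kappa_sd/200$.

Now expose the proposals. Each point of $Z_s\setminus W$ survives with probability at most $e^{-6}<1/400$. The conditional mean of $|Z_{s+1}|$ is thus at most $3\kappa_sd/400$. By the Efron–Stein inequality, its conditional variance is at most $\sum_cw_c|Z_s\cap c|^2\lessapprox Rd\le d^{3/2}$. Since $3/400<1/81$, Chebyshev's inequality gives $|Z_{s+1}|\le\kappa_{s+1}d$ with probability at least $1-1/K$.

Lemma 5(b) starts the induction. Each round fails with probability at most $2/K$, and at the end $\kappa_s\le\gamma$. ∎

### 3.5. Proof of Proposition 3

With probability $1-o(1)$, Lemma 7 succeeds for all $j$, and $|X|\le K^{3/2}d$. Independently of everything so far, put each coordinate of $F$ into a set $F_*$ with probability $1/b$. Delete the following sets from $B_0$:

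- In each coordinate of $F_*$, an independent random block, chosen with probability proportional to its $v$-mass. Skip this if $v=0$, in which case $X$ is empty.
- In each coordinate of $F_0\setminus F_*$ with exactly one selected block, that block.
- In each coordinate of $\bigcup I_{j,s}\setminus F_*$, the whole cell chosen in Lemma 7, if there is one.

At most one arc is deleted from each coordinate, so the result is a box. Its points of $P$ are of five kinds.

1. **Points outside $X$.** In a coordinate of $F_0$, the second rule removes a given point with probability at least $\pi(1-\pi H-1/b)\ge\pi(1-5t/b)$. The point survives this rule with probability at most $pe^{10t^2/b}$, and always does so if it lies in $X$. The expected number of survivors outside $X$ is thus at most $Kd(e^{10t^2/b}-1)=o(d)$.

2. **Points of $X\setminus Y$.** By (9), each survives the first rule with probability at most
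$$\exp\Big(-\frac{|F|\,\Lambda}{2b\,\|v\|_1}\Big)\le e^{-0.4\sqrt K},$$
since $\|v\|_1\le|X|\le K^{3/2}d$. They contribute $o(d)$ in expectation.

3. **Points of $Y$ in no class $V_j$.** By (5), they contribute $o(d)$ in expectation.

4. **Points covered in Lemma 7 only by cells of coordinates in $F_*$.** As $F_*$ is independent of the covering, they contribute at most $Kd/b=o(d)$ in expectation.

5. **Points left uncovered by Lemma 7.** There are at most $\sum_j\gamma_jd\le d/4$.

So with probability $1-o(1)$, at most $0.3d$ points remain. By Chebyshev's inequality, with probability $1-o(1)$ we also have $|\omega|\le(t+1)H$ and $|F_*|\le2H$. Fix such an outcome.

At least $0.9d-d/2-2H>0.3d$ coordinates of $F$ are still unrestricted. Remove each remaining point by deleting its cell in a separate one of these coordinates.

The resulting box contains no point of $P$. We have deleted at most $(t+3)H$ blocks and at most $d$ cells. Since $t+3\le H$, its volume is at least
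$$|B_0|\,(1-1/H)^{(t+3)H}(1-1/d)^d\ \ge\ \tfrac14|B_0|\,e^{-t-4}\ =\ \frac{e^{-L}}{4e^4}\ >\ \frac{e^{-L}}{250}.$$
This proves Proposition 3, and with it Theorem 1. ∎
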